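\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Op}{\mathcal O}
\newcommand{\Sier}{\mathbb S}
\newcommand{\cat}{\mathsf}
\newcommand{\upset}{{\uparrow}}
\newcommand{\downset}{{\downarrow}}

\begin{document}

\title{A short proof that topological spaces with open maps lack binary products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili and Kornell settled a problem of Esakia by showing that the Sierpi\'nski space has no product with itself in the category of topological spaces and open maps. We give a short proof, in which a poset defined by three formulas replaces their transfinite hierarchy, and a single minimal counterexample replaces their inductions. The proof treats $T_0$-spaces, sober spaces, preordered sets, posets, and well-founded posets at the same time.
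\end{abstract}

\maketitle

\section{Introduction}

A pair of continuous maps with a common domain induces a continuous map into the product of their codomains. The same is not true of \emph{open maps}, by which we mean continuous maps that send open sets to open sets; the diagonal $\mathbb R \to \mathbb R^2$ is a counterexample. In the late 1980s, Esakia asked whether the category $\cat{TopOpen}$ of topological spaces and open maps nevertheless has products. Bezhanishvili and Kornell \cite[Thms.~3.3 and~3.7]{BK24} showed that it does not: the Sierpi\'nski space $\Sier$ has no product with itself, either in $\cat{TopOpen}$ or in its full subcategories of $T_0$-spaces, sober spaces, preordered sets, posets, and well-founded posets. We give a simpler proof of this theorem.

The overall strategy is that of \cite{BK24}. One finds arbitrarily large well-founded posets, each with two open maps to $\Sier$, such that any open map through which both of them factor is injective. The four lowest points of our posets and the two maps to $\Sier$ also come from \cite{BK24}. The difference is in what lies above these four points. In \cite{BK24}, it is a cumulative hierarchy of hereditary antichains. Two transfinite inductions show that this hierarchy never stabilizes, a third proves injectivity, and a coreflection carries the result from ordered sets to spaces. Here, it is a countable ladder together with a grid $\kappa \times \omega$, ordered by explicit formulas. The size of the poset is then evident, injectivity follows by examining a minimal pair of points with the same image, and limit ordinals need no separate treatment. The codomain can be any space, so the coreflection is not needed either.

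The ingredients have precedents in intuitionistic and modal logic. Our ladder is a wider variant of the Rieger--Nishimura ladder (see, e.g., \cite{CZ97}). Attaching an infinite antichain to a ladder is a familiar device; see \cite{Fin74} and, for a recent algebraic instance, \cite[Prop.~12]{Pit26}. The two cases of Lemma~\ref{lem: separation} correspond to the two elementary reductions of finite posets of De Jongh and Troelstra \cite{DJT66}, which underlie the coloring technique (see, e.g., \cite{Bez06}). The grid serves as a reflexive substitute for a strictly ordered ordinal, which De Berardinis and Ghilardi \cite[Sec.~3]{DBG23} use to show that there is no terminal Kripke frame.

The proof is contained in Sections~\ref{sec: grids} and~\ref{sec: products} and relies on none of these works. In the two remaining sections, we apply the same posets to recover, without duality theory, the nonexistence of products and coproducts that \cite{BK24} establishes for complete Heyting algebras, Kripke frames, and complete Boolean algebras with an operator. As in \cite{BK24}, we also obtain De Jongh's theorem \cite{DJ80} on free complete Heyting algebras. We have not compared our posets with De Jongh's original construction.

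\section{Ladders and grids}\label{sec: grids}

For a point $x$ of a preordered set, we write $\downset x = \{y : y \le x\}$ and $\upset x = \{y : x \le y\}$. A \emph{downset} is a union of sets of the first kind, and an \emph{upset} is a union of sets of the second kind. A poset is \emph{well-founded} if each of its nonempty subsets has a minimal element.

\begin{definition}\label{def: X}
Let $\kappa$ be a nonzero cardinal. We call $\kappa \times \omega$ the \emph{grid}, and we fix a set $L = \{a_0, a_1, \ldots\}$ of distinct further points, the \emph{ladder}. For $n < \omega$ and $0 < \beta < \kappa$, let
\begin{align*}
D(a_n) &= \{a_k : k + 3 \le n\},\\
D(0,n) &= \{a_0, \ldots, a_n\} \cup \{a_{n+2}\},\\
D(\beta,n) &= L \cup \{(\alpha,m) : \alpha < \beta \text{ and } m \ge n\}.
\end{align*}
For $x, y \in L \cup (\kappa \times \omega)$, put $y < x$ iff $y \in D(x)$. Let $X_\kappa$ be the result of adjoining a least element $\bot$, and let $U_i = \downset a_i = \{\bot, a_i\}$ for $i \in \{0,1\}$.
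\end{definition}

Each of the three formulas shows that
\begin{equation}\label{eq: ladder}\tag{$\ast$}
a_k < x \quad \Longrightarrow \quad a_j < x \text{ for all } j \le k - 2.
\end{equation}

\begin{lemma}\label{lem: poset}
$X_\kappa$ is a well-founded poset.
\end{lemma}

\begin{proof}
For transitivity, we check that $y \in D(x)$ implies $D(y) \subseteq D(x)$. If $y \in L$, this follows from \eqref{eq: ladder}. If $y = (\alpha,m)$, then $x = (\beta,n)$ with $\alpha < \beta$ and $m \ge n$, and it follows from the third formula. Now, well-order $X_\kappa$ by listing $\bot, a_0, a_1, \ldots$ and then the grid lexicographically. This well-order extends $<$, so $<$ is irreflexive and well-founded.
\end{proof}

\begin{lemma}\label{lem: separation}
Let $x$ and $y$ be distinct points of $X_\kappa \setminus \{\bot, a_0, a_1\}$. After interchanging $x$ and $y$ if necessary, there is a point $z$ such that $z < x$ and $z \not\le y$.
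\end{lemma}

\begin{proof}
Assume first that $x$ and $y$ are comparable, say $y < x$. If $y = a_k$, then $k \ge 2$, and $z = a_{k-2}$ works by \eqref{eq: ladder}. If $y = (\alpha,m)$, then $z = (\alpha,m+1)$ works.

If $x$ and $y$ are incomparable, then any element of the symmetric difference of $D(x)$ and $D(y)$ works. Such an element exists because $D(x)$ determines $x$. Indeed, for $n \ge 2$, the set $D(a_n)$ is the initial segment of the sequence $a_0, a_1, \ldots$ of length $n - 2$. The set $D(0,n)$ is finite, is not an initial segment, and has $n + 2$ elements. For $\beta > 0$, the set $D(\beta,n)$ meets the grid in a nonempty rectangle, whose sides determine $\beta$ and $n$.
\end{proof}

\begin{theorem}\label{thm: injective}
Let $f$ be a function from $X_\kappa$ to a set. Assume that
\begin{enumerate}
\item $U_0$ and $U_1$ are unions of fibers of $f$,
\item $f(x) = f(y)$ implies $f[\downset x] = f[\downset y]$ for all $x, y \in X_\kappa$.
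\end{enumerate}
Then $f$ is injective.
\end{theorem}

\begin{proof}
Call $(x,y)$ a \emph{collision} if $x \ne y$ and $f(x) = f(y)$, and suppose that there is one. By Lemma~\ref{lem: poset}, minimizing first $x$ and then $y$ gives a collision $(x,y)$ that is minimal in the coordinatewise order. By symmetry, $(y,x)$ is a minimal collision too.

By (1), the sets $U_0 \cap U_1 = \{\bot\}$, $U_0 \setminus U_1 = \{a_0\}$, and $U_1 \setminus U_0 = \{a_1\}$ are fibers of $f$, so $x, y \notin \{\bot, a_0, a_1\}$. By Lemma~\ref{lem: separation}, we may assume that there is $z < x$ with $z \not\le y$. By (2), there is $z' \le y$ with $f(z') = f(z)$. Since $z \not\le y$, we have $z \ne z'$. Thus, $(z,z')$ is a collision strictly below $(x,y)$, which is a contradiction.
\end{proof}

\begin{remark}
The purpose of the ladder is to distinguish the infinitely many points $(0,n)$ from one another. From there on, the grid sustains itself: different points of a row $\beta > 0$ lie above different sets of columns, whether $\beta$ is a successor or a limit.
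\end{remark}

\section{The Sierpi\'nski space has no square in $\cat{TopOpen}$}\label{sec: products}

Following \cite{BK24}, we give each preordered set the topology of downsets. The Sierpi\'nski space is then the poset $\Sier = \{0,1\}$ with $0 < 1$. For $i \in \{0,1\}$, define $f_i \colon X_\kappa \to \Sier$ by
\[
f_i(x) =
\begin{cases}
0 & \text{if } x \in U_i,\\
1 & \text{otherwise.}
\end{cases}
\]
This function is continuous because $U_i$ is a downset. It is open because each nonempty downset contains $\bot$, and each subset of $\Sier$ that contains $f_i(\bot) = 0$ is open.

\begin{theorem}\label{thm: main}
Let $\cat C$ be a full subcategory of $\cat{TopOpen}$ that contains all well-founded posets. Then $\Sier$ has no product with itself in $\cat C$.
\end{theorem}

\begin{proof}
Suppose that $P$ is such a product, with projections $p_0, p_1 \colon P \to \Sier$, and choose a cardinal $\kappa > |P|$. Since $X_\kappa$ is an object of $\cat C$, there is an open map $f \colon X_\kappa \to P$ with $p_0 \circ f = f_0$ and $p_1 \circ f = f_1$. We verify the two hypotheses of Theorem~\ref{thm: injective}.

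The first holds because $U_i = f^{-1}[p_i^{-1}(0)]$. For the second, note that $f[\downset x]$ is an open neighborhood of $f(x)$. It lies in every open neighborhood $V$ of $f(x)$, because $f^{-1}[V]$ is a downset containing $x$. Thus, $f[\downset x]$ is the least open neighborhood of $f(x)$, and so it depends only on $f(x)$.

Therefore, $f$ is injective, which is impossible since $|X_\kappa| \ge \kappa > |P|$.
\end{proof}

Recall that a nonempty closed set is \emph{irreducible} if it is not the union of two smaller closed sets, and that a space is \emph{sober} if each irreducible closed set is the closure of exactly one point.

\begin{corollary}[{\cite[Thms.~3.3 and~3.7]{BK24}}]\label{cor: main}
The space $\Sier$ has no product with itself in $\cat{TopOpen}$, nor in the full subcategories consisting of
\begin{enumerate}
\item $T_0$-spaces,
\item sober spaces,
\item preordered sets,
\item posets,
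\item well-founded posets.
\end{enumerate}
In particular, none of these six categories has binary products.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: main}, it suffices to see that each of these categories contains all well-founded posets. Only (2) needs an argument, which is standard. Let $F$ be an irreducible closed subset of a well-founded poset, and let $x$ be minimal in $F$. Then $F$ is the union of the closed sets $\upset x$ and $F \setminus \{x\}$. Hence, $F = \upset x$ is the closure of $x$, and $x$ is unique by antisymmetry.
\end{proof}

\section{Coproducts fail in $\cat{CHA}$}

Let $\cat{CHA}$ be the category of complete Heyting algebras and maps that preserve all joins, all meets, and implication. The downsets of a poset $X$ form a complete Heyting algebra $\Op(X)$, in which joins are unions, meets are intersections, and
\[
V \to W = \{x \in X : V \cap \downset x \subseteq W\}.
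\]

\begin{lemma}\label{lem: Heyting}
If the range of a morphism $h \colon A \to \Op(X_\kappa)$ of $\cat{CHA}$ contains $U_0$ and $U_1$, then $|A| \ge \kappa$.
\end{lemma}

\begin{proof}
The range $H$ of $h$ is closed under unions, intersections, and implication. For $x \in X_\kappa$, let $f(x)$ be the least member of $H$ containing $x$. Then $f(x) = f(y)$ iff $x$ and $y$ belong to the same members of $H$. In particular, $f$ satisfies Theorem~\ref{thm: injective}(1).

Let $f(x) = f(y)$ and $z \le x$. Put $V = f(z)$, and let $W$ be the largest member of $H$ that omits $z$, so that $V \setminus W$ is the fiber of $f$ through $z$. Since $z \le x$, we have $x \notin V \to W$. Since $V \to W \in H$, we also have $y \notin V \to W$, which means that $\downset y$ meets $V \setminus W$. Thus, $f(z) \in f[\downset y]$, and by symmetry, $f$ satisfies Theorem~\ref{thm: injective}(2). Therefore, $f \colon X_\kappa \to H$ is injective, and $|A| \ge |H| \ge \kappa$.
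\end{proof}

\begin{theorem}[{\cite[Thm.~4.2]{BK24}, \cite{DJ80}}]
In $\cat{CHA}$, there is neither a coproduct of $\Op(\Sier)$ with itself nor a free algebra on two generators.
\end{theorem}

\begin{proof}
The map $f_i^{-1} \colon \Op(\Sier) \to \Op(X_\kappa)$ sends the three-element chain $\Op(\Sier)$ onto the chain $\emptyset \subset U_i \subset X_\kappa$, and it is a morphism because $U_i \to \emptyset = \emptyset$. Hence, an algebra $A$ with either universal property admits, for every $\kappa$, a morphism to $\Op(X_\kappa)$ whose range contains $U_0$ and $U_1$. For $\kappa > |A|$, this contradicts Lemma~\ref{lem: Heyting}.
\end{proof}

\section{Kripke frames and modal algebras}

A \emph{Kripke frame} is a set with a binary relation, and a \emph{p-morphism} $f \colon (X,R) \to (Y,S)$ is a function satisfying $f[R[x]] = S[f(x)]$ for all $x \in X$. We regard a poset $X$ as the Kripke frame $(X,\ge)$, so that $R[x] = \downset x$.

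\begin{theorem}[{\cite[Thm.~5.3]{BK24}}]
The frame $\Sier$ has no product with itself in the category of Kripke frames and p-morphisms.
\end{theorem}

\begin{proof}
The maps $f_0$ and $f_1$ are p-morphisms. If $(P,S)$ were a product, then both would factor through a p-morphism $f \colon X_\kappa \to P$, where we take $\kappa > |P|$. The factorization gives Theorem~\ref{thm: injective}(1), and the equation $f[\downset x] = S[f(x)]$ gives Theorem~\ref{thm: injective}(2). Thus, $f$ would be injective, which is impossible.
\end{proof}

A \emph{modal algebra}, or Boolean algebra with an operator, is a Boolean algebra with a unary operation $\Diamond$ that preserves finite joins. It is a \emph{closure algebra} if $a \le \Diamond a = \Diamond\Diamond a$ for all $a$. Morphisms of complete modal algebras are the complete Boolean homomorphisms that commute with $\Diamond$. For a poset $X$, the powerset $\wp(X)$ is a complete closure algebra, where $\Diamond V = \bigcup_{x \in V} \upset x$.

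\begin{theorem}[{\cite[Thm.~5.4]{BK24}}]
The algebra $\wp(\Sier)$ has no coproduct with itself among complete modal algebras or among complete closure algebras.
\end{theorem}

\begin{proof}
Suppose that $A$ is a coproduct in either category, and let $\kappa > |A|$. The maps $f_i^{-1} \colon \wp(\Sier) \to \wp(X_\kappa)$ are morphisms because $\Diamond U_i = X_\kappa$ and $X_\kappa \setminus U_i$ is an upset. They induce a morphism $A \to \wp(X_\kappa)$ whose range $H$ contains $U_0$ and $U_1$.

Again, let $f(x)$ be the least member of $H$ containing $x$, so that Theorem~\ref{thm: injective}(1) holds. Since $H$ is closed under complements, $f(z)$ is the fiber of $f$ through $z$. If $f(x) = f(y)$ and $z \le x$, then $x \in \Diamond f(z) \in H$. Hence, $y \in \Diamond f(z)$, that is, $\downset y$ meets this fiber. Thus, Theorem~\ref{thm: injective}(2) holds as well. Therefore, $f \colon X_\kappa \to H$ is injective, although $|H| \le |A| < \kappa$.
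\end{proof}

\end{document}
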